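\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Spectral Gap of the Kac Model with Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Kac model with exclusion of Carlen and Wennberg, $n$ particles with mean energy $1$ exchange energy in binary collisions, and no two energies may come closer than about $\alpha/n$. Close packing is reached at $\alpha=2$. We prove Kac's conjecture for this model: for every $\alpha<2$ the spectral gap stays bounded away from zero as $n\to\infty$. This is so although for $\alpha>1$ there are jammed configurations, in which a typical particle moves at a rate of order $1/n$. We also determine the gap up to powers of $2-\alpha$. It is $\exp(-8/(2-\alpha))$, which to the same precision is the square of the smallest value of the equilibrium exclusion factor.
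\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} proposed to study the approach to equilibrium in kinetic theory through an $n$-particle jump process, and conjectured that its spectral gap is bounded below uniformly in $n$. The conjecture was proved by Janvresse \cite{J}, and the gap was computed by Carlen, Carvalho and Loss \cite{CCL03} and by Maslen \cite{M}. Uniform bounds are now also known for hard sphere collisions \cite{CCL20} and for energy exchange models with degenerate rates \cite{S,CPT}. In all these models a collision is unaffected by the particles that do not take part in it. For Fermions this is not so, since an occupied state blocks a collision. Kac models with such blocking were introduced by Colangeli, Pezzotti and Pulvirenti \cite{CPP}, who divide the phase space into cells, and by Carlen and Wennberg \cite{CW}, who do not. Both papers concern chaos and the kinetic equation. Our subject is the spectral gap of the second model.

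It is useful to begin without exclusion. The state is a vector $x\in\R_+^n$ of energies with $\sum_ix_i=n$. For a pair $b=\{i,j\}$ with $i<j$ put $E_b=x_i+x_j$, and for $0\le u\le E_b$ let $x^{b,u}$ be $x$ with $(x_i,x_j)$ replaced by $(u,E_b-u)$. At rate $n$ one chooses $b$ and then $u$ uniformly, and jumps to $x^{b,u}$. The gap of this process is $2(n+1)/(3(n-1))$; see \cite{GF,C}.

\subsection{The effect of exclusion}
Let
\[
S_{m,E}=\Big\{x\in\R_+^m:\ \sum_ix_i=E,\quad |x_i-x_j|>\epsilon\ \text{ for } i\ne j\Big\}.
\]
The process of \cite{CW} lives on $S_{n,n}$, with $\epsilon=\epsilon_n$ and
\[
n\epsilon\to\alpha\in(0,2).
\]
Jumps that would leave $S_{n,n}$ are suppressed, and the others are called admissible. Put $\nabla_{b,u}F(x)=F(x^{b,u})-F(x)$ for admissible jumps and $\nabla_{b,u}F(x)=0$ otherwise. The process is reversible for the uniform probability measure $\sigma_n$, whose expectation we denote by $\Ee$. Its Dirichlet form and spectral gap are
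\begin{equation}\label{form}
\cE(F)=\frac1{n-1}\sum_b\Ee\Big[\frac1{E_b}\int_0^{E_b}(\nabla_{b,u}F)^2\di u\Big],
\qquad \Delta_n=\inf_F\frac{\cE(F)}{\Var F}.
\end{equation}

By \cite[Theorem 2.1]{CW}, the empirical measure $\mu_n=\frac1n\sum_i\delta_{x_i}$ converges in $\sigma_n$-probability to a density $f_\alpha$. We write this density in the following way. Set
\[
p=\frac{2\alpha}{2-\alpha},\qquad \beta=\frac p\alpha=1+\frac p2,\qquad z(x)=pe^{p-\beta x}.
\]
Then
\begin{equation}\label{falpha}
f_\alpha=\frac1\alpha\,\frac q{1+q},\qquad\text{where}\quad q(x)e^{q(x)}=z(x).
\end{equation}
These are the relations between the density, the pressure $q$ and the activity $z$ of a gas of hard rods \cite{T}, and $p=q(0)$. In equilibrium, the probability that a point near $x$ can receive a particle tends to $e^{-q(x)}/(1+q(x))$. This is the exclusion factor of \cite{CW}, and its smallest value is $e^{-p}/(1+p)$.

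Carlen and Wennberg ask which energy levels are frozen out in equilibrium, and their simulations show configurations that hardly move. Take for instance $\alpha>1$ and $x_i=2(i-1)/(n-1)$. No particle fits between two neighbors, so in every admissible collision one particle must fall back into a place that has just been vacated. The total jump rate is then of order $1$ instead of $n$. A spectral gap has to control such configurations too. This leads to three questions.

\smallskip
\noindent{\it (1)} Is $\Delta_n$ bounded away from zero for large $n$ for every $\alpha<2$, or does the gap close at some lower density?

\smallskip
\noindent{\it (2)} How does the gap depend on $\alpha$? Is it of the order of the exclusion factor?

\smallskip
\noindent{\it (3)} Which observables relax most slowly?

\smallskip
Theorem~\ref{main} answers the first two. The gap is uniform for every $\alpha<2$, so that in equilibrium no observable is frozen. Up to powers of $2+p$ it equals $e^{-2p}$, the \emph{square} of the smallest exclusion factor. In Section~\ref{sec:upper} we exhibit an observable that attains this order. It counts, at low energies, the particles together with the vacancies. We do not determine the exact power of $p$ in front of the exponential, and we do not treat propagation of chaos.

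To our knowledge no uniform gap was known for any $\alpha>0$. The closest antecedent of the answer to (2) concerns the parking lot model \cite{KB}, in which rods are adsorbed on a line at rate $1$ and removed at rate $1/z$. Kolan, Nowak and Tkachenko \cite{KNT} and Talbot, Tarjus and Viot \cite{TTV} argued that it relaxes much more slowly than mean field theory predicts, and the rate $(\log z)^3/z^2$ is derived non-rigorously in \cite{TTV}. A special case of Theorem~\ref{rods} proves the corresponding lower bound, up to powers of $\log z$. For gaps of continuum birth and death processes in other regimes see \cite{KL,BCDP,KKO,KVZ,G}.

The proof separates configurations whose empirical measure is close to $f_\alpha$ from the rest. In the first case the particles of high energy form a dilute reservoir, which has a uniform gap (Section~\ref{sec:dilute}). The other particles form a hard rod gas on which the two conservation laws act as a convex mean field potential (Section~\ref{sec:rods}). These parts are joined in Section~\ref{sec:near}. The other configurations, including the jammed ones, are treated in Section~\ref{sec:far}.

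\section{The spectral gap with exclusion}\label{sec:main}

The letters $c,C$ denote positive absolute constants. We write $X\lesssim Y$ if $X\le(2+p)^CY$. Unless otherwise stated, constants in $O(\cdot)$ may depend on all parameters that are held fixed as $n\to\infty$. Norms of functions are $L^2$ norms.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, whenever $n\epsilon\to\alpha\in(0,2)$ and $p=2\alpha/(2-\alpha)$,
\[
(2+p)^{-C}e^{-2p}\ \le\ \liminf_{n\to\infty}\Delta_n\ \le\ \limsup_{n\to\infty}\Delta_n\ \le\ C(1+p)^2e^{-2p}.
\]
The same bounds hold if the infimum in \eqref{form} is restricted to symmetric functions.
\end{thm}

Since $2+p=4/(2-\alpha)$, both bounds are $\exp(-8/(2-\alpha))$ up to powers of $2-\alpha$. The upper bound is proved in Section~\ref{sec:upper}. The lower bound follows from the next two propositions. In them $\dist$ is the bounded Lipschitz distance on the compact set of probability measures on $\R_+$ with mean at most $1$.

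\begin{prop}\label{near}
There is $\delta=\delta(\alpha)>0$ such that for all large $n$, and all $F$ that vanish where $\dist(\mu_n,f_\alpha)>\delta$,
\[
\|F\|^2-2(\Ee F)^2\lesssim e^{2p}\cE(F).
\]
\end{prop}

\begin{prop}\label{far}
Let $\delta>0$. If $\|F_n\|=1$ and $F_n$ vanishes where $\dist(\mu_n,f_\alpha)<\delta$, then $\liminf_n\cE(F_n)\gtrsim e^{-9p/5}$.
\end{prop}

\subsection{Localization in the empirical measure}
We use the IMS formula from the theory of Schr\"odinger operators \cite{CFKS}. Let $\chi_j$ be finitely many Lipschitz functions of $\mu_n$ with $\sum_j\chi_j^2=1$. With primes for values after a jump,
\[
\sum_j(\chi_j'F'-\chi_jF)^2=(F'-F)^2+FF'\sum_j(\chi_j'-\chi_j)^2.
\]
A jump moves $\mu_n$ by $O(1/n)$, and the total jump rate is at most $n$. Hence
\begin{equation}\label{ims}
\sum_j\cE(\chi_jF)\le\cE(F)+O(1/n)\|F\|^2.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
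Take $\delta$ from Proposition~\ref{near}. Choose $\chi_0,\chi_1\ge0$ as above, with $\chi_0=1$ for $\dist(\mu_n,f_\alpha)\le\delta/2$ and $\chi_0=0$ for $\dist(\mu_n,f_\alpha)\ge\delta$. Let $\Ee F=0$ and $\|F\|=1$. Then
\[
(\Ee\chi_0F)^2=(\Ee(1-\chi_0)F)^2\le\Pe(\chi_0\ne1)\to0.
\]
By the two propositions, $\cE(\chi_0F)+\cE(\chi_1F)\gtrsim e^{-2p}$ for large $n$, uniformly in $F$. Now apply \eqref{ims}.
\end{proof}

For later use, note that \eqref{falpha} gives $f_\alpha\di x=-\mathrm{d}q/(\alpha\beta)$, and so
\begin{equation}\label{tails}
\int_x^\infty f_\alpha(y)\di y=\frac{q(x)}{\alpha\beta},\qquad
\int_x^\infty(y-x)f_\alpha(y)\di y=\frac{q(x)+q(x)^2/2}{\alpha\beta^2}.
\end{equation}
These formulas hold for arbitrary $p,\beta>0$ in the definition of $z$. Taking $x=0$, we see that our values of $p$ and $\beta$ are the only ones that give mass $1$ and mean $1$.

\section{The dilute gas}\label{sec:dilute}

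\begin{thm}\label{dilute}
There are absolute constants $0<\kappa\le1/10$ and $C$ such that if $m\ge6$ and $\epsilon m^2\le2\kappa E$, then every symmetric $F$ on $S_{m,E}$ satisfies, for the uniform measure,
\[
\Var F\le\frac Cm\sum_b\Ee\Big[\frac1{\max(E_b,E/m)}\int_0^{E_b}(\nabla_{b,u}F)^2\di u\Big].
\]
\end{thm}

We combine Caputo's reduction to three particles \cite{C} with the Bochner method of \cite{BCDP}. The resulting curvature bound is not positive when nearly all the energy sits on a few particles. There we use the second order term, which is usually discarded, together with a Lyapunov function.

For $0\le\eta\le1$ let $k(s)=1/\max(s,\eta)$ and $r(s)=sk(s)$. Let $\Omega$ be a subset of positive measure of a simplex $\{x\in\R_+^m:\sum x_i=E\}$, with its uniform measure. Suppressing jumps out of $\Omega$, define
\[
L_bF=-k(E_b)\int_0^{E_b}\nabla_{b,u}F\di u,\qquad
\Gamma_b(F)=\frac{k(E_b)}2\int_0^{E_b}(\nabla_{b,u}F)^2\di u,
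\]
and $H=\sum_bL_b$. Then $\langle F,L_bF\rangle=\Ee\Gamma_b(F)$. When the other coordinates are fixed, $L_b$ is a projection times a number in $[0,r(E_b)]$. Therefore
\begin{equation}\label{Lb}
\|L_bF\|^2\le\Ee[r(E_b)\Gamma_b(F)].
\end{equation}

\begin{lm}\label{lyap}
Let $m,E\le M$. Suppose that for all $x\in\Omega$ and all $b$, the set of $u\in[0,E_b]$ with $x^{b,u}\notin\Omega$ has measure at most $10$. Then, with $W=\sum_ix_i^2$,
\[
\sum_b\Ee\Gamma_b(F)\ge\Ee\Big[\Big(\frac{m-1}3-\frac{6M^2}W\Big)F^2\Big].
\]
\end{lm}

\begin{proof}
We have $W(x)-W(x^{b,u})=2u(E_b-u)-2x_ix_j$. Hence $L_bW\ge E_b^2/3-5E_b-2x_ix_j$; for $E_b<\eta$ this holds because $E_b^2/3\le5E_b$. Summing over $b$ gives $HW\ge\frac{m-1}3W-6M^2$. Finally, $(F'-F)^2\ge(W'-W)(F'^2/W'-F^2/W)$ implies $\langle F,HF\rangle\ge\Ee[F^2\,HW/W]$.
\end{proof}

\begin{lm}\label{three}
On the full triangle $x_1+x_2+x_3=1$ let $P_l=\Ee[\,\cdot\,|x_l]$, and let $Q_b=1-P_l$ for $l\notin b$. There is an absolute constant $R>2$ such that, on functions of mean zero,
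\[
\sum_bE_bQ_b\ge1,\qquad \sum_b\one_{E_b\ge1/R}\,Q_b\ge\frac76.
\]
\end{lm}

\begin{proof}
Let $\Ee F=0$ and $\|F\|=1$. We have $\sum_bE_bQ_b=2-B$ with $B=\sum_l(1-x_l)P_l$. Write $(1-x_l)P_lF=\phi_l(x_l)$. Since $x_l$ has density $2(1-x)$, we have $\int_0^1\phi_l=0$. Thus the integrals of $\phi_j(x)\phi_l(y)$ over the two halves $x+y<1$ and $x+y>1$ of the unit square are opposite, and
\begin{align*}
\langle F,BF\rangle-\|BF\|^2&=2\sum_l\int_0^1x\phi_l^2\di x+2\sum_{j\ne l}\iint_{x+y>1}\phi_j(x)\phi_l(y)\di x\di y\\
&=\Ee\Big(\sum_l\phi_l(1-x_l)\Big)^2\ge0.
\end{align*}
So $\|BF\|\le1$, which proves the first inequality.

For the second we use $\sum_bQ_b\ge4/3$ on functions of mean zero \cite[Section 2.2]{C}. Let $H_R$ be the operator in question. Write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to the three corners $x_l>1-1/R$. On a segment with $x_l$ fixed and $x_l\le1-1/R$, the corners have conditional probability at most $4/R$. Hence $\|H_RF_1-2F_1\|\le CR^{-1/2}$. Moreover $H_RF_2=\sum_bQ_bF_2$ and $|\Ee F_2|=|\Ee F_1|\le C/R$. It follows that
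\[
\langle F,H_RF\rangle\ge2\|F_1\|^2+\tfrac43\|F_2\|^2-CR^{-1/2},
\]
and we take $R$ large.
\end{proof}

We shall also use the following identity. Put numbers $F_{00},F_{10},F_{01},F_{11}$ at the corners of a square. At each corner, multiply the increments along the two edges leaving it. Then
\begin{equation}\label{square}
\text{the mean of the four products is }\tfrac14(F_{11}-F_{10}-F_{01}+F_{00})^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dilute}]
By scaling, assume $E=m$, so that $\epsilon m\le2\kappa$. Take $\Omega=S_{m,m}$, $\eta=1/(2R)$ and $\tau=12\epsilon m/\eta$. For each pair, the inadmissible $u$ have measure at most $4\epsilon m$. We estimate $\|HF\|^2=\sum_{b,b'}\langle L_bF,L_{b'}F\rangle$ from below.

\emph{Intersecting pairs.} Let $\cT$ be a triple of particles with total energy $E_\cT$, and let $H_\cT=\sum_{b\subset\cT}L_b$. Fix the other coordinates. By concavity, $r(E_b)\ge r(E_\cT)E_b/E_\cT$. So by Lemma~\ref{three}, on the full triangle $H_\cT$ has a gap of at least
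\[
\lambda_\cT=r(E_\cT)+\tfrac16\one_{E_\cT\ge1/2}.
\]
Extend a function of mean zero on the admissible part of the triangle by zero. This adds at most $\tau$ times its squared norm to its Dirichlet form, since the total rate of suppressed jumps is at most $\tau$. So with exclusion the gap is at least $\lambda_\cT-\tau$, and $H_\cT^2\ge(\lambda_\cT-\tau)H_\cT$. Put $N_b=\#\{l\notin b:E_b+x_l\ge1/2\}$. By \eqref{Lb} and $r(E_\cT)\ge r(E_b)$,
\begin{align*}
\sum_{b\cap b'\ne\emptyset}\langle L_bF,L_{b'}F\rangle
&=\sum_\cT\|H_\cT F\|^2-(m-3)\sum_b\|L_bF\|^2\\
&\ge\sum_b\Ee\big[(N_b/6-m\tau)\Gamma_b(F)\big].
\end{align*}

\emph{Disjoint pairs.} Here $\langle L_bF,L_{b'}F\rangle$ is an integral over two admissible jumps $(b,u)$ and $(b',u')$. They can be performed together unless their new energies conflict. For fixed $u$ this excludes a set of $u'$ of measure at most $8\epsilon$, and conversely. So the conflicting jumps contribute at least $-(8\epsilon/\eta)\Ee[\Gamma_b(F)+\Gamma_{b'}(F)]$, and their total over all $b,b'$ is at least $-m\tau\sum_b\Ee\Gamma_b(F)$.

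The compatible jumps form squares, and the measure of integration is invariant under the reflections of a square. We can therefore apply \eqref{square}. Fix $b$, the two energies in $b$, and $u$. The other $m-2$ energies range over the set $\Omega'$ on which both $x$ and $x^{b,u}$ are admissible. Let $G=\nabla_{b,u}F$ as a function on $\Omega'$, and let $\Gamma'$ and $\Ee'$ refer to $\Omega'$. We obtain
\[
\|HF\|^2\ge\sum_b\Ee\,\frac{k(E_b)}2\int\Big(\frac{N_b}6G^2+\sum_{b'\cap b=\emptyset}\Gamma'_{b'}(G)\Big)\di u-2m\tau\langle F,HF\rangle,
\]
where the integral is over admissible $u$.

We claim that
\begin{equation}\label{claim}
\Ee'\Big[24N_bG^2+\sum_{b'}\Gamma'_{b'}(G)\Big]\ge\frac{m-3}3\,\Ee'G^2.
\end{equation}
If $E_b\ge1/2$, then $N_b=m-2$ and this is clear. Otherwise the particles outside $b$ with $x_l\ge1/2$ carry energy at least $m/2$. By the Cauchy--Schwarz inequality, $N_b\sum_{l\notin b}x_l^2\ge m^2/4$. Then \eqref{claim} follows from Lemma~\ref{lyap} on $\Omega'$ with $M=m$.

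Thus $\|HF\|^2\ge(10^{-3}-2\tau)m\langle F,HF\rangle$. Fix $\kappa$ so that $\tau\le10^{-4}$. The spectrum of $H$ then lies in $\{0\}\cup[cm,\infty)$. A function in the kernel has vanishing distributional derivatives in all directions $e_i-e_j$ on the convex set $S_{m,m}\cap\{x_1<\dots<x_m\}$. If it is symmetric, it is therefore constant. Since $k(s)\le\eta^{-1}/\max(s,1)$, the theorem follows.
\end{proof}

\section{Hard rods in a convex mean field}\label{sec:rods}

On finite subsets $\omega$ of an interval, let $\mathrm{d}\omega$ be the measure $\sum_N\mathrm{d}x_1\cdots\mathrm{d}x_N/N!$. Put
\[
s(\omega)=\frac1n\sum_{x\in\omega}(1,x)\in\R^2,\qquad
\cD f(\omega)=\sum_{x\in\omega}\big(f(\omega)-f(\omega\setminus\{x\})\big)^2.
\]

\begin{thm}\label{rods}
Let $K>0$, and let $z_n$ converge uniformly on $[0,K]$ to a continuous function with values in $(0,pe^p]$. Let $\gamma_n$ be the probability measure on $\epsilon$-separated subsets of $[0,K)$ with density proportional to $\prod_{x\in\omega}(z_n(x)/\epsilon)$. There is $\delta_1=\delta_1(p,K)>0$ with the following property. Let $V_n$ be convex functions on $\R^2$ with $|\nabla V_n|\le\delta_1$, whose second and third derivatives are bounded uniformly in $n$. Then for large $n$ the probability measure $\pi_n\propto e^{-nV_n(s(\omega))}\gamma_n$ satisfies
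\[
\Var_{\pi_n}f\lesssim e^p\,\pi_n(\cD f)\qquad\text{for all } f.
\]
\end{thm}

We prepare the proof with two lemmas on $1$-separated subsets of $[0,\ell]$ with constant activity $z=qe^q$. The partition function is
\[
\Xi(\ell)=\sum_{N\ge0}\frac{z^N(\ell-N+1)_+^N}{N!}.
\]

\begin{lm}\label{xi}
For $\ell\ge1$ we have $\big|(1+q)e^{-q(\ell+1)}\Xi(\ell)-1\big|\le(1+q)^2\lfloor\ell\rfloor^{-1/2}$.
\end{lm}

\begin{proof}
Put $\Xi=1$ on $[-1,0]$, so that $\Xi'(\ell)=z\Xi(\ell-1)$ for $\ell>0$. The expression $w(\ell)$ inside the absolute value satisfies
\begin{equation}\label{delay}
w'(\ell)=q\,(w(\ell-1)-w(\ell)).
\end{equation}
Hence $w(\ell)+q\int_{\ell-1}^\ell w$ is constant, and it vanishes at $\ell=0$. So $w$ has a zero in every closed unit interval. Next, $w(\ell)^2+q\int_{\ell-1}^\ell w^2$ has derivative $-w'(\ell)^2/q$, and is at most $(1+q)^3$ at $\ell=0$. Thus $\int_0^\infty w'^2\le(1+q)^4$. It follows that $|w|\le(1+q)^2\lfloor\ell\rfloor^{-1/2}$ on some unit interval in $[0,\ell]$. By \eqref{delay}, such a bound persists to the right of that interval.
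\end{proof}

\begin{lm}\label{block}
For hard rods in $[0,\ell]$ with activity $z$,
\[
\Var f\le C(1+z)(\ell+2)^5\,\Ee\cD f.
\]
\end{lm}

\begin{proof}
Given $|\omega|=N$, the points $x_{(i)}-(i-1)$ are $N$ ordered uniform points in an interval. If each is resampled between its neighbors at rate $1$, the gap is $1-\cos(\pi/(N+1))$, by \cite[Proposition 1]{CLL}. The variance of $f$ under resampling of a point $x$ is at most the mean of $(f(\omega)-f(\omega\setminus\{x\}))^2$. Therefore
\[
\Ee\Var(f|N)\le C(\ell+2)^2\,\Ee\cD f.
\]
Let $P_N=\Pe(|\omega|=N)$ and $f_N=\Ee[f|N]$. The sequence $P_N$ is log-concave, hence unimodal, and has at most $\ell+2$ nonzero terms. Joining each $N$ to the mode gives
\[
\Var(f_N)\le(\ell+2)^2\sum_{N\ge1}P_N(f_N-f_{N-1})^2.
\]
Let $x$ be a uniformly chosen point of $\omega$. Given $|\omega|=N$, the difference $f_N-f_{N-1}$ is the mean of $[f(\omega)-f(\omega\setminus\{x\})]+[f(\omega\setminus\{x\})-f_{N-1}]$. Square, and integrate out $x$ in the second term. This gives
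\[
P_N(f_N-f_{N-1})^2\le2P_N\,\Ee[\cD f|N]+2z\ell\,P_{N-1}\Var(f|N-1).
\]
The three inequalities prove the lemma.
\end{proof}

The proof of Theorem~\ref{rods} applies the Bochner method to a block dynamics. Neighboring blocks are handled as in \cite{FNW}. For distant blocks convexity supplies a positive term, as positive definiteness does in \cite{KKO}.

\begin{proof}[Proof of Theorem~\ref{rods}]
Let $L=C_0(1+p)^4$, with a large absolute constant $C_0$, and let
\[
B_j=\big[jL\epsilon,\ ((j+2)L-2)\epsilon\big)\cap[0,K),\qquad j\ge0.
\]
There are $O(n)$ nonempty blocks, and each point lies in at most two. On $B_j\cup B_{j+1}$ the conditional laws of $\gamma_n$ have density $1+o(1)$ with respect to laws of constant activity, uniformly in $j$. Let $P_j(\omega,\mathrm{d}\omega')$ resample $B_j$ according to $\gamma_n$, and let $Q_j=1-P_j$.

Condition on the outside of $B_j\cup B_{j+1}$. We first show that, for the conditional law of $\gamma_n$,
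\begin{equation}\label{angle}
2\langle Q_jf,Q_{j+1}f\rangle\ge-\tfrac18\big(\|Q_jf\|^2+\|Q_{j+1}f\|^2\big).
\end{equation}
This is trivial if $B_{j+1}\subset B_j$. Otherwise consider the configurations in $B_j\setminus B_{j+1}$ and $B_{j+1}\setminus B_j$. Their joint density is a product multiplied by $(1+o(1))\,\Xi(L-2-t-t')$. Here $t,t'\in[0,1]$ are the lengths that they exclude from the overlap, in units of $\epsilon$. By Lemma~\ref{xi}, the joint law has density between $7/8$ and $9/8$ with respect to the product of its marginals, if $C_0$ is large. So on functions of mean zero $\|P_jP_{j+1}\|\le1/8$, and hence $Q_j+Q_{j+1}\ge7/8$. This gives $(Q_j+Q_{j+1})^2\ge\frac78(Q_j+Q_{j+1})$, which is \eqref{angle}.

Now put $\cH=nV_n(s)$ and $c_j(\omega,\mathrm{d}\omega')=e^{-(\cH(\omega')-\cH(\omega))/2}P_j(\omega,\mathrm{d}\omega')$. These rates are reversible for $\pi_n$. With $\nabla f=f(\omega')-f(\omega)$, let
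\[
L_jf=-\int\nabla f\di c_j,\qquad \Gamma_j=\frac12\int(\nabla f)^2\di c_j.
\]
A change of $\omega$ in two neighboring blocks changes $\cH$ by at most $\tau=CL(1+K)\delta_1$. We choose $\delta_1$ so that $\tau$ is a small absolute constant. Then $|L_jf-Q_jf|\le C\tau\Gamma_j^{1/2}$. Also, the conditional laws of $\pi_n$ and $\gamma_n$ on $B_j\cup B_{j+1}$ have a density ratio within $C\tau$ of $1$. By \eqref{angle},
\begin{equation}\label{close}
\sum_{|j-j'|\le1}\pi_n(L_jf\,L_{j'}f)\ge\Big(\frac34-C\tau\Big)\sum_j\pi_n(\Gamma_j)\ge\frac23\sum_j\pi_n(\Gamma_j).
\end{equation}

If $|j-j'|\ge2$, the two blocks are conditionally independent under $\gamma_n$. The two resamplings then form a square, whose law under $\gamma_nP_jP_{j'}$ is invariant under reflections. In $\pi_n(L_jf\,L_{j'}f)$ the square has the additional weight $e^{-(\cH_{10}+\cH_{01})/2}$, up to normalization. Let $D=\cH_{11}-\cH_{10}-\cH_{01}+\cH_{00}$. After multiplication by $e^{-D/4}$ this weight is symmetric in the four corners. So by \eqref{square},
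\[
\pi_n(L_jf\,L_{j'}f)\ge\pi_n\Big(\iint(1-e^{-D/4})\,\nabla f\,\nabla'f\di c_j\di c_{j'}\Big).
\]
Let $\xi,\xi'$ be the changes of $ns(\omega)$ in the two jumps. They are $O(1)$, so
\[
1-e^{-D/4}=\frac1{4n}\,\xi\cdot V_n''(s(\omega))\,\xi'+O(n^{-2}).
\]
The vectors $Y_j=\int\xi\,\nabla f\di c_j$ satisfy $|Y_j|^2=O(\Gamma_j)$. By convexity, $\sum_{j,j'}Y_j\cdot V_n''Y_{j'}\ge0$. Removing the terms with $|j-j'|\le1$ from this sum costs $O(\sum_j\Gamma_j)$. Since there are $O(n)$ blocks, we conclude that
\[
\sum_{|j-j'|\ge2}\pi_n(L_jf\,L_{j'}f)\ge-O(1/n)\sum_j\pi_n(\Gamma_j).
\]

Together with \eqref{close}, this shows that $\sum_jL_j$ has no spectrum in $(0,1/2)$ for large $n$. Its kernel consists of the constants, because every configuration can be emptied. Thus $\Var_{\pi_n}f\le2\sum_j\pi_n(\Gamma_j)$. Given the outside of $B_j$, the mean of $\Gamma_j$ is at most $C$ times the variance of $f$ for hard rods of constant activity at most $pe^p$, in an interval of at most $2L$ rod lengths. Lemma~\ref{block} completes the proof.
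\end{proof}

\section{Configurations near equilibrium}\label{sec:near}

In this section we prove Proposition~\ref{near}. Throughout, $\delta$ is small and $n$ is large, depending on $\alpha$.

Let $T=1/\beta$, and define $K\ge0$ by $q(K)=\min(p,\kappa)$. Then $K\le C$ and $e^{-\beta K}\gtrsim e^{-p}$. The particles with energy at least $K$ form the \emph{reservoir}. Let $m$ be their number, and let $\omega$ be the set of energies below $K$. By \eqref{tails}, $m/n$ is close to $q(K)/p$ when $\dist(\mu_n,f_\alpha)\le\delta$. In particular,
\begin{equation}\label{msize}
m\gtrsim n,\qquad m\epsilon\le T/9.
\end{equation}

\subsection{Removing the labels}
Call a particle hot if its energy is at least $2K+T$. Since $q(2K+T)\ge e^{-\beta(K+T)}q(K)$, the number $h$ of hot particles satisfies $h\gtrsim ne^{-p}$. Let $b$ contain a hot particle. In $[K,E_b-K]$ the inadmissible $u$ have measure at most $4\epsilon(m+2)\le T/2$. So the admissible $u$ have measure at least $(E_b-2K)/2\gtrsim E_b$.

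Let $\tau_b$ exchange the two energies in $b$. Given the other coordinates, the mean of $(F\circ\tau_b-F)^2$ is at most four times the conditional variance of $F$. Hence
\[
\Ee\sum_{b\text{ contains a hot particle}}(F\circ\tau_b-F)^2\lesssim n\,\cE(F).
\]
Now condition on the unlabeled set of energies. The gap for random transpositions \cite{DS} bounds the conditional variance of $F$ by the conditional mean of $\frac1{2n}\sum_b(F\circ\tau_b-F)^2$. The exchange of two energies that are not hot is a product of three exchanges with any given hot one. Averaging over the $h$ choices, we see that the symmetrization $F_s$ of $F$ satisfies
\[
\|F-F_s\|^2\lesssim e^p\cE(F).
\]
Since $\cE(F_s)\le\cE(F)$, we may assume from now on that $F$ is symmetric.

If $p\le\kappa$, then $\alpha\le\kappa$, and Theorem~\ref{dilute} finishes the proof. So let $p>\kappa$. Then $c\le n\epsilon\le C$.

\subsection{The law of the particles outside the reservoir}
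Given $\omega$, the reservoir is uniform on a copy of $S_{m,E}$ shifted by $K_\omega=\max(K,\max\omega+\epsilon)$, where $E=n-\sum_{x\in\omega}x-mK_\omega$. Equivalently, its ordered energies are
\begin{equation}\label{order}
K_\omega+t_{(j)}+(j-1)\epsilon,\qquad 1\le j\le m,
\end{equation}
where $t$ is uniform on the simplex with total $E^*=E-\epsilon m(m-1)/2$. So the law of $\omega$ is $Z(\omega)\di\omega/\mathcal Z$, with
\[
Z(\omega)=\frac{(E^*)^{m-1}}{m!\,(m-1)!}.
\]

For $s=(s_1,s_2)$ put
\[
\theta=1-s_1,\qquad v=1-s_2-K\theta-\tfrac12n\epsilon\theta^2,\qquad
w_n(s)=\theta\log\frac v\theta-\theta\log\theta+2\theta.
\]
The function $w_n$ is concave, because $\theta\log(v/\theta)$ is concave in $(\theta,v)$ and increasing in $v$, and $v$ is concave in $s$. Let $s_*=\int_0^K(1,x)f_\alpha\di x$. At $s_*$ we have $\theta=\kappa/p$ and $v\to T\theta$, by \eqref{tails}. Differentiation gives
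\[
\nabla w_n(s_*)\to\big(\log(\kappa/\alpha)+\kappa+\beta K,\ -\beta\big)=\big(\log(pe^p/\alpha),\ -\beta\big).
\]
Therefore $z_n(x):=n\epsilon\exp(\nabla w_n(s_*)\cdot(1,x))$ converges to $z(x)$ uniformly on $[0,K]$.

The function $w_n(s_*)+\nabla w_n(s_*)\cdot(s-s_*)-w_n(s)$ is convex and vanishes to second order at $s_*$. We modify it to fit Theorem~\ref{rods}, with $\delta_1\le1$. On a ball of small radius $\rho$ about $s_*$, independent of $n$, it lies in $[0,\delta_1\rho/10]$ and has gradient at most $\delta_1$. Let $V_n$ be its regularized maximum with the cone $\delta_1(|s-s_*|-\rho/4)$ in this ball, and the cone itself outside. Here the regularized maximum of $a,a'$ is $\frac12(a+a'+\varphi(a-a'))$, with $\varphi$ smooth, convex and equal to $|\cdot|$ outside $[-\delta_1\rho/10,\delta_1\rho/10]$. Then $V_n$ satisfies the hypotheses of Theorem~\ref{rods}, and the function is unchanged for $|s-s_*|\le\rho/8$.

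Let $\cN=\{\omega:|s(\omega)-s_*|\le\delta_2\}$, with $\delta_2\le\rho/8$ small. On $\cN$ the bounds \eqref{msize} hold, $|E^*-nv|\le m\epsilon$, and $E^*/m$ is as close to $T$ as we wish. By Stirling's formula, $Z(\omega)$ agrees on $\cN$ with a constant times $n^{|\omega|}e^{nw_n(s(\omega))}$, up to absolute factors. That is, for some number $a_n>0$,
\begin{equation}\label{compare}
c\,a_n\,\pi_n(\mathrm{d}\omega)\le Z(\omega)\di\omega\le C\,a_n\,\pi_n(\mathrm{d}\omega)\qquad\text{on }\cN.
\end{equation}

Choose $\delta$ so that $F$ vanishes unless $|s(\omega)-s_*|\le\delta_2/2$. Let $f=\Ee[F|\omega]$, extended by zero outside $\cN$. On $\cN$ we have $\epsilon m^2\le2\kappa E$ and $E/m\ge T/2$, so Theorem~\ref{dilute} applies to the reservoir. Its collisions are collisions of the whole process, with pair energies increased by $2K_\omega\le C$. Hence
\begin{equation}\label{res}
\Ee\Var(F|\omega)\lesssim\cE(F).
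\end{equation}
Both $f$ and $\cD f$ vanish outside $\cN$, and $\Pe(\cN)\ge1/2$. By Theorem~\ref{rods} and \eqref{compare},
\begin{equation}\label{marg}
\Ee f^2-2(\Ee f)^2\le\inf_a\Ee[(f-a)^2\one_\cN]\lesssim e^p\,\Ee\cD f.
\end{equation}

\subsection{Exchanging a particle with the reservoir}
Proposition~\ref{near} follows from \eqref{res}, \eqref{marg} and the next lemma. As in the method of Lu and Yau \cite{LY}, an increment of a conditional expectation is written as a mean increment plus covariances.

\begin{lm}
$\Ee\cD f\lesssim e^p\big(\cE(F)+\Ee\Var(F|\omega)\big)$.
\end{lm}

\begin{proof}
With $\omega^-=\omega$ and $\omega^+=\omega\cup\{x\}$,
\begin{equation}\label{mecke}
\Ee\cD f=\frac1{\mathcal Z}\int\mathrm{d}\omega\int_0^K\mathrm{d}x\ Z(\omega^+)\big(f(\omega^+)-f(\omega^-)\big)^2.
\end{equation}
Only admissible $\omega^\pm\in\cN$ contribute. Fix such a pair, and write $\Ee^\pm,\Var^\pm,\Cov^\pm$ for conditioning on $\omega^\pm$. Let $m=n-|\omega^-|$.

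We pass from $\omega^-$ to $\omega^+$ by the collisions
\[
(y_1,y_2)\longrightarrow(x,y),\qquad y_1,y_2\ge K,\qquad y\in I:=2K-x+[T,2T].
\]
Such a collision is specified by $y_1$ and the set $Y$ of the other $m-2$ reservoir energies, since the total energy determines $y_2$ and $y$. Let $\mathsf M$ be the measure $\mathrm{d}Y\di y_1$, restricted to the set where the configurations $X^-$ before and $X^+$ after the collision are both admissible. The image of $\mathsf M$ under $X^\pm$ is $Z(\omega^\pm)U^\pm$ times the conditional law given $\omega^\pm$. Here $U^-$ is the number of ordered pairs $(y_1,y_2)$ in $X^-$ that can make the collision, and
\[
U^+=\sum_{y\in X^+\cap I}\big|\{y_1:\text{ the reverse collision is admissible}\}\big|.
\]
In particular the total mass is $|\mathsf M|=Z(\omega^\pm)\Ee^\pm U^\pm$, and
\[
f(\omega^+)-f(\omega^-)=\int\big(F(X^+)-F(X^-)\big)\frac{\mathrm{d}\mathsf M}{|\mathsf M|}
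-\frac{\Cov^+(F,U^+)}{\Ee^+U^+}+\frac{\Cov^-(F,U^-)}{\Ee^-U^-}.
\]
So the integrand in \eqref{mecke} is at most three times
\begin{equation}\label{threeterms}
\frac1{\Ee^+U^+}\int\big(F(X^+)-F(X^-)\big)^2\di\mathsf M
+Z(\omega^+)\sum_\pm\frac{\Var^\pm U^\pm}{(\Ee^\pm U^\pm)^2}\Var^\pm F.
\end{equation}

\emph{The means.} Let $N_I=|X^+\cap I|$. For each $y\in I$ the range of $y_1$ has length between $T$ and $2T$, and at most $4\epsilon m\le T/2$ of it is blocked. Thus $TN_I/2\le U^+\le2TN_I$. In \eqref{order} for $\omega^+$, every $t_j$ in $K-x+[T,3T/2]$ gives a point of $I$. On bounded intervals the density of $t_j$ is as close to $\beta e^{-\beta t}$ as we wish. So $\Ee^+N_I\ge c\,me^{-\beta(K-x)}\gtrsim n/z(x)$. By \eqref{compare}, $Z(\omega^+)/Z(\omega^-)$ lies between $c\,nz(x)$ and $Cnz(x)$. Therefore
\[
\Ee^+U^+\gtrsim\frac n{z(x)}\gtrsim ne^{-p},\qquad
\Ee^-U^-=\frac{Z(\omega^+)}{Z(\omega^-)}\,\Ee^+U^+\gtrsim n^2.
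\]

\emph{The variances.} We apply Theorem~\ref{dilute} to $U^\pm$. In its right side every particle collides at a rate at most $C$. A collision in the reservoir changes $U^+$ by at most $C\epsilon N_I$, plus $CT$ if one of its four energies lies in $I$. By reversibility, collisions of the latter kind have mean rate at most $C\Ee^+N_I$. So
\[
\Var^+U^+\le C\,\Ee^+[m\epsilon^2N_I^2+T^2N_I]\le CT^2\Ee^+N_I,
\]
and $\Var^+U^+/(\Ee^+U^+)^2\le C/\Ee^+N_I\lesssim e^p/n$.

If $x<K-\epsilon$, a collision in the reservoir changes $U^-$ by at most $Cm$. Indeed, a particle belongs to at most $2m$ ordered pairs. It blocks the point $y=y_1+y_2-x$ for at most $Cm$ ordered pairs, since for each $y_1$ this confines $y_2$ to an interval of length $2\epsilon$. So $\Var^-U^-\le Cm^3$. For $x\ge K-\epsilon$ we use $\Var^-U^-\le m^4$. Altogether,
\[
\int\frac{\Var^-U^-}{(\Ee^-U^-)^2}\di x\lesssim\frac1n.
\]

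Now integrate \eqref{threeterms} against $\mathrm{d}\omega\di x/\mathcal Z$. Since $y_1+y_2\le C$, the first term gives $\lesssim(e^p/n)\,n\cE(F)$. The term with $\Var^+F$ gives $\lesssim(e^p/n)\,\Ee[|\omega|\Var(F|\omega)]$. In the term with $\Var^-F$ we use $Z(\omega^+)\lesssim ne^pZ(\omega^-)$, and obtain $\lesssim e^p\,\Ee\Var(F|\omega)$.
\end{proof}

\section{Configurations far from equilibrium}\label{sec:far}

In this section we prove Proposition~\ref{far}. Pass to a subsequence along which $\cE(F_n)$ tends to its lower limit, which we may assume finite. For each partition of unity in \eqref{ims}, some piece $\chi_jF_n$ has $\cE(\chi_jF_n)/\|\chi_jF_n\|^2\le\cE(F_n)+O(1/n)$. Let the mesh of the partition tend to zero slowly, replace $F_n$ by this piece, and normalize. By compactness we may then assume that
\begin{equation}\label{shrink}
\sup_{\{F_n\ne0\}}\dist(\mu_n,\mu)\to0
\end{equation}
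for some probability measure $\mu\ne f_\alpha\di x$. By exclusion, $\mu=g\di x$ with $g\le1/\alpha$. Write $F=F_n$ and $\nu_n=F^2\sigma_n$.

If $\mu$ has mean less than $1$, then $\frac1n\sum_ix_i^2\to\infty$ uniformly on $\{F\ne0\}$. Lemma~\ref{lyap} with $\eta=0$ gives $\liminf\cE(F)\ge2/3$. So assume that $\mu$ has mean $1$. We shall show that its support is bounded, that the configurations are then jammed, and that jamming costs Dirichlet energy.

\subsection{Approximate detailed balance}
Let $X=\{x_1,\dots,x_n\}$, and let $A$ be the set of $t\ge0$ at distance more than $\epsilon$ from $X$. Let $X_t=\epsilon^{-1}((X\setminus\{t\})-t)$. This is an element of the space $\mathcal X$ of subsets of $\R$ with mutual distances at least $1$, which is compact in the vague topology.

Let $h(t,\eta)$ be a bounded measurable function on $\R_+\times\mathcal X$ that vanishes for large $t$ and depends on $\eta$ only in a bounded interval. Let $\psi$ be a bounded measurable function on $\R_+^2$ with bounded support. The fluxes of the collisions $(y_1,y_2)\to(t,y)$ and of their reversals are measured by
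\begin{align*}
D^+&=\iint\psi(y_1,y_2)\int h(t,X_t)\one_A(t)\one_A(y_1+y_2-t)\di t\ \mu_n(\mathrm{d}y_1)\mu_n(\mathrm{d}y_2),\\
D^-&=\iint h(t,X_t)\int\psi(u,t+y-u)\one_A(u)\one_A(t+y-u)\di u\ \mu_n(\mathrm{d}t)\mu_n(\mathrm{d}y).
\end{align*}

\begin{lm}\label{balance}
$D:=D^+-D^-$ tends to $0$ in $\nu_n$-probability.
\end{lm}

\begin{proof}
Moving one particle alters $\one_A(t)$ and $h(t,X_t)$ only for $t$ in a set whose Lebesgue measure and $\mu_n$-measure are $O(1/n)$. So $D$, which is bounded, changes by $O(1/n)$ in a collision.

For an admissible collision $x\to x'$, let $Y$ be the set of the $n-2$ unchanged energies. Let $j(x,x')$ be the sum of $\psi(y_1,y_2)h(t,Y_t)$ over the two orderings $(y_1,y_2)$ of the incoming energies and the two outgoing energies $t$. Put $J(x,x')=j(x,x')-j(x',x)$, and $J=0$ for inadmissible collisions. By the first observation,
\[
2D(x)=\frac1{n^2}\sum_b\int J(x,x^{b,u})\di u+O(1/n).
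\]
The function $J$ is bounded and antisymmetric, and vanishes for large $E_b$. Hence
\[
2\Ee[F^2D^2]=-\frac1{2n^2}\sum_b\Ee\int J\,\nabla_{b,u}(F^2D)\di u+O(1/n).
\]
By the Cauchy--Schwarz inequality this is $O\big((\cE(F)/n)^{1/2}+1/n\big)$.
\end{proof}

\subsection{Profiles with unbounded support}
The next argument is of local equilibrium type, as in \cite{GPV}. The integrals $D^\pm$ need not factorize, since $A$ may have arithmetic structure on the scale $\epsilon$. We avoid this by placing three of the four energies far out in the tail.

\begin{lm}
The support of $\mu$ is bounded.
\end{lm}

\begin{proof}
Suppose not. Take a countable family of continuous functions $h$ as above that contains, for each integer $\Lambda$, a dense subset of $C_c([0,\Lambda)\times\mathcal X)$. Take $\psi=\phi(y_1+y_2)\one_{y_1,y_2>R}$, where $R$ is a positive integer and $\phi$ is the indicator of a bounded rational interval in $(2R+1,\infty)$. By Lemma~\ref{balance} and \eqref{shrink}, along a subsequence there are deterministic configurations with $\mu_n\to\mu$ and $D\to0$ for all these choices.

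Along a further subsequence we have vague limits on $\R_+\times\mathcal X$:
\[
\mathrm{d}t\,\delta_{X_t}\to\mathrm{d}t\,P_t,\qquad
\one_A(t)\di t\,\delta_{X_t}\to\mathsf A,\qquad
\mu_n(\mathrm{d}t)\,\delta_{X_t}\to\mathsf C.
\]
Shifting $t$ by $O(\epsilon)$ shows that $P_t$ is stationary for almost every $t$. Averaging over such shifts shows that $\alpha\mathsf C=\mathrm{d}t\,P_t^!$. Here $P_t^!$ is the reduced Palm measure of $P_t$, whose mass is the intensity $\alpha g(t)$. Since a stationary process has no point at $\pm1$ almost surely, $\mathsf A=\one_{\eta\cap[-1,1]=\emptyset}\di t\,P_t$.

By Markov's inequality, $|[R,\infty)\setminus A|\le C/R$. Let $h$ vanish for $t\ge\Lambda$, and let $R>\Lambda$. Dropping the factor $\one_A(y_1+y_2-t)$ changes the inner integral in $D^+$ by at most $C\|h\|_\infty/R$. The inner integral in $D^-$ equals $\phi(t+y)(t+y-2R)$, with relative error at most $C/R$. Put $g_R=g\one_{(R,\infty)}$ and $G_R(s)=(g_R*g_R)(s)/(s-2R)$. Let $n\to\infty$, and then shrink the support of $\phi$ to a point $s>2R+1$. All convolutions involved are continuous, since $g\in L^1\cap L^\infty$. We obtain
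\[
\big|G_R(s)\mathsf A(h)-\mathsf C\big(h\,g(s-\cdot)\big)\big|
\le\frac CR\|h\|_\infty\Big(G_R(s)+\int_0^\Lambda g(t)g(s-t)\di t\Big).
\]
The last integral is the mass of $g(s-t)\mathsf C$ on $[0,\Lambda)\times\mathcal X$, and $\mathsf A$ has mass at most $\Lambda$ there. So for large $R$, in total variation on this set,
\begin{equation}\label{tv}
\Big\|\mathsf A-\frac{g(s-t)}{G_R(s)}\,\mathsf C\Big\|\le\frac{C(1+\Lambda)}R
\qquad\text{whenever } s>2R+1,\ G_R(s)>0.
\end{equation}

Since the support of $g$ is unbounded, such $s$ exist for every $R$. Hence $\mathsf A=\lambda(t)\mathsf C$ for a function $\lambda\ge0$ of $t$ alone. Where $g(t)=0$, the process $P_t$ is empty, so that the $t$-marginal of $\mathsf A$ has density $1$ while $\mathsf C$ vanishes. Therefore $g>0$ almost everywhere, and $G_R(s)>0$ for all $s>2R$.

Fix $u\ge0$. By \eqref{tv}, the functions $\lambda_R^u(t)=g(3R+u-t)/G_R(3R+u)$ converge to $\lambda$ locally in Lebesgue measure as $R\to\infty$. Now $\lambda_R^u(\cdot+u)$ is a constant multiple of $\lambda_R^0$. Also, $\lambda$ does not vanish on any half-line, because $|\R_+\setminus A|\le2n\epsilon$. So $\lambda(\cdot+u)=a(u)\lambda$ almost everywhere, with $0<a(u)<\infty$. The function $a$ is measurable and multiplicative. Hence $\lambda$ is a positive multiple of an exponential.

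We have shown that, for almost every $t$,
\[
P_t^!=\frac\alpha{\lambda(t)}\,\one_{\eta\cap[-1,1]=\emptyset}\,P_t.
\]
By \cite{NZ}, this says that $P_t$ is a Gibbs measure for hard rods with activity $\alpha/\lambda(t)$. That measure is unique, and has intensity $q/(1+q)$ when the activity is $qe^q$ \cite{T,GM}. So $g$ has the form \eqref{falpha} with an exponential activity, which is decreasing because $g$ is integrable. Since $g$ has mass $1$ and mean $1$, the remark after \eqref{tails} gives $g=f_\alpha$. This is a contradiction.
\end{proof}

\subsection{Escape from jammed configurations}
Let $M$ be the maximum of the support of $\mu$. Since $g\le1/\alpha$ and the mean is $1$, we have $M\ge1+\alpha/2$. For small $a>0$ apply Lemma~\ref{balance} with $h=\one_{t\le M-3a}$ and $\psi=\one_{[M-a,M]^2}$. Then $y\ge M+a$, and by \eqref{shrink},
\[
D^-=o(1),\qquad D^+=\mu([M-a,M])^2\,|A\cap[0,M-3a]|+o(1).
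\]
Since $a$ is arbitrary,
\begin{equation}\label{jam}
|A\cap[0,M]|\to0\quad\text{in $\nu_n$-probability}.
\end{equation}
The following lemma completes the proof of Proposition~\ref{far}. Its proof uses only collisions that move both particles by less than $\epsilon$.

\begin{lm}
Under \eqref{jam}, $\liminf\cE(F)\gtrsim e^{-9p/5}$.
\end{lm}

\begin{proof}
Let $\zeta_i=(x_{(i+1)}-x_{(i)})/\epsilon-1$ be the $i$th gap. We have
\[
M-|A\cap[0,M]|\le|\R_+\setminus A|\le2\epsilon+\epsilon\sum_{i<n}\big(1+\min(\zeta_i,1)\big).
\]
So $\frac1n\sum_i\min(\zeta_i,1)\ge1/p-o(1)$ in $\nu_n$-probability. In particular $p\ge1$. Let $n'=\lfloor n-n/(100p)\rfloor$, so that $x_{(n'+1)}\le100p$, and put
\[
\varrho(v)=\tfrac1n\#\{i\le n':\zeta_i>v\}.
\]
A gap with $\zeta_i>1$ contains a part of $A$ of length $(\zeta_i-1)\epsilon$, and only $o(n)$ particles lie above $M$. Hence, in $\nu_n$-probability,
\begin{equation}\label{rho}
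\int_0^1\varrho(v)\di v\ge\frac{0.99}p-o(1),\qquad \varrho(1.05)\to0.
\end{equation}

For $2\le i,j\le n'$ with $|i-j|\ge3$, let $C_{i,j,v}$ be the collision that lowers $x_{(i+1)}$ and raises $x_{(j)}$, both by $v\epsilon$. If $\zeta_i,\zeta_j>v$, it is admissible and preserves the order. It carries the amount $v$ from gap $i$ to gap $i+1$, and from gap $j$ to gap $j-1$. Put
\[
\mathcal K(v)=\frac1{n^2}\sum_{i,j}\Ee\big[\one_{\zeta_i,\zeta_j>v}\,(F\circ C_{i,j,v}-F)^2\big].
\]
The pair energies are at most $200p$, and $n\epsilon\ge c$. Therefore
\begin{equation}\label{K}
\int_0^1\mathcal K(v)\di v\lesssim\cE(F).
\end{equation}

Let $k=\lceil4000p^3\rceil$, and let $P\subset\{1,\dots,k\}$ have $\ell$ elements. Let $k^2<i,j\le n'$ with $|i-j|>3k^2$. Suppose that $\zeta_j>v$, and that $\zeta_{i-a}>v$ for all $a\in P$. Carry the amount $v$ from each gap $i-a$ in turn to gap $i$, one step at a time. Pair each step with one step of a single amount $v$ that starts in gap $j$ and moves to lower indices. This is a sequence of at most $k^2$ admissible collisions $C_{i',j',v}$, after which $\zeta_i>\ell v$. At each stage the offsets $i'-i$ and $j'-j$ depend only on $P$. For a given order of the particles each collision is a translation, and so preserves $\sigma_n$.

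The initial value of $F^2$ is at most twice the final value plus $2k^2$ times the sum of the squared increments. Integrate this, average over $P$, sum over $i,j$, and divide by $n^2$. If $N_i$ of the $k$ gaps before $i$ exceed $v$, the proportion of suitable $P$ is
\[
\binom{N_i}\ell\Big/\binom k\ell\ge\Big(\frac{N_i-\ell}k\Big)_+^\ell.
\]
By Jensen's inequality in $i$ we obtain, uniformly in $v$,
\begin{equation}\label{carry}
\nu_n\Big(\varrho(v)\big(\varrho(v)-\ell/k\big)_+^\ell\Big)\le2\nu_n\big(\varrho(\ell v)\big)+2k^4\mathcal K(v)+O(1/n).
\end{equation}
Integrate \eqref{carry} over $1.05/\ell\le v\le1$, and sum over $2\le\ell\le13p$. By \eqref{rho} and \eqref{K}, the right side becomes $\lesssim\cE(F)+o(1)$.

For the left side, note that $\frac1{10}+\frac23+\frac1{10}<0.99$. So by \eqref{rho}, with $\nu_n$-probability tending to $1$ there is $v_0\in[1/(10p),1]$ with
\[
\varrho(v_0)\ge\max\big(e^{-3pv_0/2},\ 1/(10p)\big).
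\]
Take $\ell=\lceil1.2/v_0\rceil\le13p$ and $v\in[0.9v_0,v_0]$. These lie in the range of summation and integration. Since $\varrho$ is non-increasing and $k\ge2\ell^2/\varrho(v_0)$,
\[
\varrho(v)\big(\varrho(v)-\ell/k\big)_+^\ell\ge\tfrac12\varrho(v_0)^{\ell+1}\ge\tfrac12\varrho(v_0)^{2+1.2/v_0}\ge\frac{e^{-9p/5}}{200p^2}.
\]
The interval of $v$ has length at least $1/(100p)$, and the lemma follows.
\end{proof}

\section{The slow mode}\label{sec:upper}

A particle near zero energy is removed at a rate of about $e^{-p}$. Usually the vacancy is filled again and little has changed. The number of particles plus vacancies changes only if the freed space can hold two particles, and this costs a second factor $e^{-p}$. This mechanism was described for the parking lot model in \cite{KNT,TTV}. We turn it into a trial function.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Each particle attempts collisions at rate $2$. Testing with $\one_{\min_ix_i<a}$ and letting $a\to0$ gives $\Delta_n\le2$. So we may assume $p\ge1$.

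Let $t_i=x_{(i)}/\epsilon$, $t_0=-1$ and $\xi_i=t_i-t_{i-1}-1$. The numbers $(n+1-i)\epsilon\xi_i$ are uniform on the simplex with total $n-\epsilon n(n-1)/2$; see \cite[Lemma 2.2]{CW}. So any fixed number of $\xi_1,\xi_2,\dots$ converge in total variation to independent exponential variables of rate $p$. Let $\{\cdot\}$ denote the fractional part. For $\ell\ge1$ put
\[
\Phi=\sum_{i\ge1}\Big(1-\frac{t_i}\ell\Big)_+\{\xi_i\}.
\]
This is a bounded symmetric function of the energies in $[0,\ell\epsilon]$. We let $n\to\infty$ first, and then $\ell\to\infty$.

Since $x_{(i)}\ge(i-1)\epsilon$, the collisions with two or more of their four energies in $[0,(\ell+1)\epsilon]$ have total rate $O(n^{-1}\log n)$. Every other collision that changes $\Phi$ inserts or removes one particle there. By reversibility the two kinds contribute equally to $\cE(\Phi)$. The rate of insertion at $\epsilon t$, per unit of $t$, is at most
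\[
\frac2{n-1}\sum_b\frac{2\epsilon}{E_b}\le\frac4{n-1}\sum_{0\le i<j<n}\frac1{i+j}\le4.
\]
An insertion into gap $i$ can be made on a set of length $(\xi_i-1)_+$. It replaces $\xi_i$ by two gaps with sum $\xi_i-1$. If $\xi_i<2$, their fractional parts add up to $\{\xi_i\}$, and $\Phi$ changes by at most $3/\ell$. In all cases it changes by at most $2$. At most $\ell+2$ gaps are involved. So, with $\xi$ exponential of rate $p$,
\[
\limsup_{n\to\infty}\cE(\Phi)\le4(\ell+2)\Big(\frac9{\ell^2}+4\Ee[\xi\one_{\xi\ge2}]\Big)\le C\ell\,(\ell^{-2}+e^{-2p}).
\]

For the limiting renewal process, $\Phi=\ell^{-1}\int_0^\ell\mathcal R(t)\di t$ with $\mathcal R(t)=\sum_{i\ge1:\,t_i\le t}\{\xi_i\}$. We apply the functional central limit theorem for renewal--reward processes \cite[Section 7.4]{W}. After centering, $\Phi/\sqrt\ell$ converges in law as $\ell\to\infty$ to a normal variable with variance
\[
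\frac{\Var(\{\xi\}-a\xi)}{3(1+1/p)},\qquad a=\frac{\Ee\{\xi\}}{1+1/p}\le\frac12.
\]
Conditioning on $\xi<1$ shows that this is at least $c/p^2$. The variance is lower semicontinuous under convergence in law, so $\liminf_\ell\ell^{-1}\lim_n\Var\Phi\ge c/p^2$. Hence $\limsup_n\Delta_n\le Cp^2e^{-2p}$.

Both trial functions are symmetric, which also proves the last statement of the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. {\em J. Funct. Anal.}, 232:222--258, 2006.

\bibitem{C} P. Caputo. On the spectral gap of the Kac walk and other binary collision processes. {\em ALEA}, 4:205--222, 2008.

\bibitem{CLL} P. Caputo, C. Labb\'e and H. Lacoin. Mixing time of the adjacent walk on the simplex. {\em Ann. Probab.}, 48, 2020. arXiv:1904.01088.

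\bibitem{CCL03} E. A. Carlen, M. C. Carvalho and M. Loss. Determination of the spectral gap for Kac's master equation and related stochastic evolution. {\em Acta Math.}, 191:1--54, 2003.

\bibitem{CCL20} E. A. Carlen, M. C. Carvalho and M. Loss. Spectral gaps for reversible Markov processes with chaotic invariant measures: the Kac process with hard sphere collisions in three dimensions. {\em Ann. Probab.}, 48, 2020.

\bibitem{CPT} E. A. Carlen, G. Posta and I. P. T\'oth. Spectral gap for the stochastic exchange model. arXiv:2504.13533.

\bibitem{CW} E. Carlen and B. Wennberg. A Kac model with exclusion. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 59:743--773, 2023. arXiv:2011.02360.

\bibitem{CPP} M. Colangeli, F. Pezzotti and M. Pulvirenti. A Kac model for fermions. {\em Arch. Ration. Mech. Anal.}, 216:359--413, 2015.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. {\em Schr\"odinger Operators}. Springer, 1987.

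\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. {\em Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner. Finitely correlated states on quantum spin chains. {\em Comm. Math. Phys.}, 144:443--490, 1992.

\bibitem{GM} G. Gallavotti and S. Miracle-Sol\'e. Absence of phase transitions in hard-core one-dimensional systems with long-range interactions. {\em J. Math. Phys.}, 11:147--154, 1970.

\bibitem{GF} G. Giroux and R. Ferland. Global spectral gap for Dirichlet--Kac random motions. {\em J. Stat. Phys.}, 132:561--567, 2008.

\bibitem{G} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. {\em Comm. Math. Phys.}, 118:31--59, 1988.

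\bibitem{J} E. Janvresse. Spectral gap for Kac's model of Boltzmann equation. {\em Ann. Probab.}, 29:288--304, 2001.

\bibitem{Kac} M. Kac. Foundations of kinetic theory. In {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III, pages 171--197, 1956.

\bibitem{KNT} A. J. Kolan, E. R. Nowak and A. V. Tkachenko. Glassy behavior of the parking lot model. {\em Phys. Rev. E}, 59:3094, 1999.

\bibitem{KKO} Yu. Kondratiev, T. Kuna and N. Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. {\em Electron. J. Probab.}, 18, 2013.

\bibitem{KL} Yu. Kondratiev and E. Lytvynov. Glauber dynamics of continuous particle systems. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:685--702, 2005.

\bibitem{KB} P. L. Krapivsky and E. Ben-Naim. Collective properties of adsorption--desorption processes. {\em J. Chem. Phys.}, 100:6778, 1994.

\bibitem{KVZ} A. Kuchukova, S. S. Vempala and D. J. Zhang. Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748.

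\bibitem{LY} S. L. Lu and H.-T. Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. {\em Comm. Math. Phys.}, 156:399--433, 1993.

\bibitem{M} D. K. Maslen. The eigenvalues of Kac's master equation. {\em Math. Z.}, 243:291--331, 2003.

\bibitem{NZ} X. X. Nguyen and H. Zessin. Integral and differential characterizations of the Gibbs process. {\em Math. Nachr.}, 88:105--115, 1979.

\bibitem{S} M. Sasada. Spectral gap for stochastic energy exchange model with nonuniformly positive rate function. {\em Ann. Probab.}, 43, 2015.

\bibitem{TTV} J. Talbot, G. Tarjus and P. Viot. Adsorption--desorption model and its application to vibrated granular materials. {\em Phys. Rev. E}, 61:5429, 2000.

\bibitem{T} L. Tonks. The complete equation of state of one, two and three-dimensional gases of hard elastic spheres. {\em Phys. Rev.}, 50:955--963, 1936.

\bibitem{W} W. Whitt. {\em Stochastic-Process Limits}. Springer, 2002.

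\end{thebibliography}

\end{document}
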